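\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\fa{\mathfrak{a}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\bar{\overline}
\def\to{\longrightarrow}
\def\Spec{\operatorname{Spec}}
\def\Tor{\operatorname{Tor}}
\def\rank{\operatorname{rank}}
\def\EXPSPACE{\mathrm{EXPSPACE}}

\begin{document}
\title{The complexity of computing the integral~closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deciding whether a finitely generated domain over a prime field is integrally closed is complete for exponential space. We also construct short systems of equations over $\ZZ$ that define a normal domain in characteristic zero, but in no positive characteristic below a doubly exponential bound.
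\end{abstract}
\maketitle

Singh and Swanson~\cite{SS}, extending work of Leonard and Pellikaan~\cite{LP}, use the Frobenius map to compute the integral closure of a reduced affine ring over a finite field; for other algorithms, see~\cite{deJong, Seidenberg, Stolz, Vasconcelos}. It is natural to ask how much of the cost of these algorithms is intrinsic. For varieties that are nonsingular in codimension one, Chistov~\cite{Chistov10} reduces normalization, in singly exponential time, to a linear equation over a polynomial ring. Such equations are hard in general, by the work of Mayr and Meyer~\cite{MM, BS}. But the Mayr-Meyer ideals have many embedded primes~\cite{Swanson}, and embedded primes are commonly held responsible for the difficulty~\cite{BM, GOS}. Prime ideals may require generators of doubly exponential degree~\cite{Chistov09, MP}; this concerns the size of an answer, and gives no lower bound for deciding whether a domain with a short presentation is normal.

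We show that this decision problem requires exponential space, even if one is handed an element of the conductor and is promised that at most one generator of the integral closure is missing. Consequently, no algorithm for the integral closure runs in time polynomial in the combined size of its input and output, and the Frobenius method is optimal in its use of space, up to a polynomial in the exponent. The new ingredient is a construction of small free complexes with prescribed homology in an arbitrarily long range of degrees.

The last section uses the same construction to exhibit an obstruction to computing integral closures by reduction modulo a prime.

\section{The theorem}

Polynomials are given as lists of terms, with coefficients in binary. The class $\EXPSPACE$ consists of the problems that can be decided in space $2^{s^{O(1)}}$ on inputs of size $s$. Hardness refers to polynomial time many-one reductions.

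\begin{theorem}
\label{thm:main}
Let $K$ be $\QQ$ or $\FF_p$. Consider rings $R=K[x_1,\dots,x_\nu]/(f_1,\dots,f_m)$, given by the polynomials $f_i$.
\begin{enumerate}
\item Deciding whether $R$ is normal is $\EXPSPACE$-complete.

\item The problem remains $\EXPSPACE$-hard for inputs with all of the following properties: the $f_i$ have degree at most two; $R$ is a domain that is regular in codimension one, and is isomorphic to a standard graded ring of embedding codimension two; $x_1$ is a nonzero element of the conductor; and the integral closure $\bar{R}$ is generated by at most two elements as an $R$-module.

\item For each fixed $k\ge3$, deciding whether $R$ satisfies the Serre condition $S_k$ is $\EXPSPACE$-hard, even for normal domains that satisfy $S_{k-1}$.
\end{enumerate}
\end{theorem}

The lower bounds come from realizing the kernel of a matrix of doubly exponential size as the obstruction to normality. We need a notation for such matrices.

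\begin{remark}
\label{rem:words}
A \emph{word} is a finite string in the letters $e$ and $v$; the empty word is denoted $1$. Let $\cW$ be the additive monoidal category freely generated by $e$, $v$, and morphisms
\[
a_0,a_1\colon e\to v\qquad\text{and}\qquad s_0,s_1\colon 1\to v\,.
\]
Its objects are finite formal direct sums of words, and the product is concatenation. A basis for the morphisms between two words is given by the ways of passing from the first to the second by changing some letters $e$ to $v$, each by $a_0$ or $a_1$, and inserting some letters $v$, each by $s_0$ or $s_1$.

For an integer $N\ge1$, the \emph{value at $N$} is the additive monoidal functor from $\cW$ to abelian groups with
\[
v(N)=\ZZ[x,y]_N\,,\qquad e(N)=\ZZ[x,y]_{N-1}\,,
\]
under which $a_0,a_1,s_0,s_1$ become multiplication by $x,y,x^N,y^N$ respectively. Think of $x^{N-j}y^j$ as the vertex $j$ of a path with vertices $0,\dots,N$. Then $e(N)$ is spanned by the edges, $a_0$ and $a_1$ give the two ends of an edge, and $s_0$ and $s_1$ give the vertices $0$ and $N$.
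\end{remark}

\begin{theorem}
\label{thm:realize}
Fix $k\ge2$. There exist an integer $c\ge3$ and a polynomial time algorithm as follows. The input is an integer $n\ge2$, in unary, and a morphism $\varphi$ between sums of words of length at most four. The output is a presentation of a $\ZZ$-algebra $R$ by polynomials of degree at most two. For any field $K$, set
\[
N=c^{2^n},\qquad H=\ker\big(\varphi(N)\otimes K\big),\qquad R_K=R\otimes K\,.
\]
\begin{enumerate}
\item $R_K$ is isomorphic to a standard graded domain of embedding codimension two. It is regular in codimension one, and satisfies $S_{k-1}$.

\item $R_K$ satisfies $S_k$ if and only if $H=0$.

\item If $k=2$, then $\bar{R_K}/R_K$ is generated by $\dim_KH$ elements, and is annihilated by the first variable, which is nonzero in $R_K$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:realize} is proved in Sections~\ref{sec:complexes} and~\ref{sec:rings}.

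\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in~\cite{MM}, we start from counter machines. The following problem is $\EXPSPACE$-hard: given $n$ in unary and a deterministic three-counter machine that, started with empty counters, halts within $2^{2^n}$ steps, decide whether it accepts. Indeed, a Turing machine that halts using space $h$ is simulated by such a machine in $2^{O(h)}$ steps, by storing the two halves of its tape as integers~\cite{FMR}.

We may assume that the counters are empty on acceptance. Add a transition from the accepting state to itself, and a fourth counter, the clock, that every transition increments. Consider the graph whose vertices are the configurations with all four counters at most $N$, and whose edges are the steps between these. Each vertex has at most one outgoing edge, and the clock increases along edges. Hence the graph is a forest, and each component has a unique vertex with no outgoing edge. Add an edge from the initial configuration to the configuration with the accepting state and counters $(0,0,0,N)$. The first homology of the resulting graph has dimension one if the machine accepts, and is zero otherwise.

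The boundary map of this graph is $\varphi(N)$ for a morphism $\varphi$ that is read off from the machine. Its target has a summand $vvvv$ for each state. Its source has a word for each transition, with a letter $e$ for each counter that changes, no letter for a counter that is tested to be zero, and a letter $v$ for each other counter. The two ends of the transition are obtained by applying $a_0$ and $a_1$ to the letters $e$, in the order appropriate to an increment or a decrement, and $s_0$ at a tested counter. The added edge is one more summand $1$, with ends $s_0s_0s_0s_0$ and $s_0s_0s_0s_1$. Theorem~\ref{thm:realize} now gives (2), (3), and the hardness in~(1).

\medskip

For the upper bound, set $I=(f_1,\dots,f_m)$. For $E\subseteq\{1,\dots,m\}$, let $I_E$ be generated by the $f_i$ with $i\in E$, and let $J_E$ be generated by the minors of size $|E|$ of their Jacobian matrix. Since $K$ is perfect, the Jacobian criterion shows that
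\[
J=\sum_E J_E\,(I_E:I)
\]
defines the singular locus of $R$. By Serre's criterion, $R$ is normal if and only if $J$ has grade at least two on $R$, that is, the Koszul cohomology modules $H^0$ and $H^1$ of a generating set of $J$ on $R$ vanish.

This can be decided in a bounded number of rounds, in each of which one finds generators for the solutions of homogeneous linear systems over the polynomial ring, or tests the solvability of inhomogeneous ones. For a system of $q$ equations with coefficients of degree at most $d$, either task requires only polynomials of degree at most $(2qd)^{2^\nu}$; see~\cite{Hermann} and \cite[\S3]{Aschenbrenner}. So each round is linear algebra over $K$ of doubly exponential size, and linear algebra takes space polylogarithmic in the size~\cite{BGH, Mulmuley}. Recomputing intermediate results whenever they are needed, as in~\cite{KM}, the test runs in exponential space.
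\end{proof}

\begin{remark}
Consider any algorithm that returns a minimal set of module generators of $\bar{R}$ for the domains in Theorem~\ref{thm:main}(2). There exists $\epsilon>0$ such that, for infinitely many $s$, it uses space exceeding $2^{s^\epsilon}$ on a \emph{normal} input of size $s$, where the answer is $\{1\}$. Otherwise, one could decide normality by stopping the algorithm when it exceeds this bound, and for small $\epsilon$ this contradicts the space hierarchy theorem. Thus the lower bound is unconditional, and is not caused by the size of the output.
\end{remark}

\begin{remark}
Let $R$ be a domain over $\FF_p$ with a presentation of size $s$, and let $D$ be a nonzero Jacobian minor in its conductor. The proof of \cite[Theorem~1.1]{SS} shows that
\[
D\bar{R}=\{r\in R\mid r^q\in D^{q-1}R\}
\]
whenever $q$ is a power of $p$ exceeding the order of $D$ at each height one prime of $\bar{R}$. By B\'ezout's theorem, these orders are at most $\deg D\cdot\deg R\le2^{s^{O(1)}}$. Writing the polynomial ring as a free module over its subring of $q$-th powers, the displayed ideal is obtained from a linear system with $q^\nu$ equations. As in the proof above, its generators can be listed in space $2^{s^{O(1)}}$. This matches the lower bound, apart from the exponent of $s$.
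\end{remark}

\section{The complexes}
\label{sec:complexes}

Fix $\ell\ge4$. A \emph{word complex} is a complex $C_\ell\to\cdots\to C_0$ in $\cW$ whose words have length at most $2\ell$. By \emph{middle homology} we mean $H_i$ for $0<i<\ell$. To \emph{truncate} a complex is to discard its terms of degree greater than $\ell$; this does not change $H_i$ for $i<\ell$. All constructions in this section are made over $\ZZ$, involve only free abelian groups, and commute with base change. Homology is always taken after tensoring with an arbitrary field $K$, which we suppress.

Following Mayr and Meyer, we square the parameter $N$ repeatedly, using a bounded number of new variables each time. The difficulty is that new variables bring infinitely many new graded components, of which only one is wanted. We confine the homology of the others to degrees $0$ and $\ell$. The tool is a vector bundle with prescribed cohomology, an idea due to Eisenbud and Schreyer~\cite{ES}.

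Let $\cK$ be the Koszul complex on $\PP^\ell$, so that $\cK_j$ is a sum of copies of $\cO(-j)$ for $0\le j\le\ell+1$. Set $Y=(\PP^1)^\ell$, and let $\pi\colon Y\to\PP^\ell$ be the finite flat map given by the coefficients of the polynomial $\prod_i(x_i+\lambda y_i)$ in $\lambda$. Write $\cO_Y(t)=\pi^*\cO(t)=\cO(t,\dots,t)$.

\begin{lemma}
\label{lem:bundle}
Let $G$ be a complex of finite dimensional vector spaces in degrees $0,\dots,\ell$, and let $\cE$ be the bundle of cycles of degree $\ell$ in the exact complex $G\otimes\cK$. For $0<i<\ell$, the group $H^{\ell-i}(Y,\pi^*\cE\otimes\cO_Y(\ell j))$ is isomorphic to $H_i(G)$ if $j=0$, and is zero for all other integers $j$.
\end{lemma}

\begin{proof}
The subcomplexes $G_{\le h}\otimes\cK$ are exact, so $\cE$ has a filtration with factors $G_h\otimes\Omega^{\ell-h}$. By Bott's formula, which holds in every characteristic, $H^{\ell-i}(\cE(j))=0$ for $j\neq0$.

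The terms of $G\otimes\cK$ of degrees $\ell,\dots,0$ form a right resolution of $\cE$. Since $\cO(-1),\dots,\cO(-\ell)$ have no cohomology, these terms are acyclic, and their global sections form the complex $G$. Hence $H^{\ell-i}(\cE)\cong H_i(G)$.

Finally, the homogeneous coordinate ring of $Y$ is Cohen-Macaulay, and its Hilbert series $\sum_t(t+1)^\ell z^t$ is a polynomial of degree $\ell-1$ divided by $(1-z)^{\ell+1}$. So $\pi_*\cO_Y$ is the direct sum of one copy of $\cO$ and copies of $\cO(-1),\dots,\cO(-\ell+1)$. Now use the projection formula.
\end{proof}

\begin{proposition}
\label{prop:square}
There exist a standard graded polynomial ring $A$ over $\ZZ$, and an additive functor $\Phi$ taking a word complex $C$ to a graded $A$-module $\bigoplus_{t\ge3}\Phi(C)_t$ whose components are word complexes, with the following properties.
\begin{enumerate}
\item Each term of the complex $\Phi(C)$ is, functorially in $C$, a finite direct sum of objects $G(C_j)$. Here each $G$ is an additive functor that takes a word to a finite sum of objects $w\otimes M$, with $w$ a word and $M$ a finitely generated graded $A$-module that is free over $\ZZ$.

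\item For $t,N\ge3$, the middle homology of $\Phi(C)_t(N)$ is that of $C(N^2)$ if $t=N$, and is zero otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
A monoidal functor from $\cW$ to a category of complexes may be prescribed freely on $e,v,a_i,s_i$. We apply such a functor to a complex term by term, and take the total complex.

\smallskip

\textbf{Step 1.} We subdivide each edge of the path by another path. Define $\sigma$ by $\sigma(e)=ee$ and
\[
\sigma(v)=\big(e\oplus e\to v\oplus ev\big)\qquad\text{in degrees }1,0\,,
\]
where the differential is $(a_0,-1\otimes s_0)$ on the first summand and $(a_1,-1\otimes s_1)$ on the second. Let $\sigma(a_i)$ be $1\otimes a_i\colon ee\to ev$, and let $\sigma(s_i)$ be $s_i\colon1\to v$. The maps
\[
g\longmapsto g(x^N,y^N)\qquad\text{and}\qquad g\otimes h\longmapsto g(x^N,y^N)\,h
\]
give quasi-isomorphisms $\sigma(v)(N)\to v(N^2)$ and $\sigma(e)(N)\to e(N^2)$ that are compatible with the $a_i$ and $s_i$. Hence $\sigma(C)(N)$ is quasi-isomorphic to $C(N^2)$. The words in $\sigma(C)$ have length at most $m=4\ell$.

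\smallskip

\textbf{Step 2.} We shorten the words. Introduce capital letters $E$ and $V$, which commute with the lower case letters, and morphisms $a_0,a_1\colon E\to V$ and $\eta\colon V\to1$. The values of $E,V,a_0,a_1$ at $t$ are those of $e,v,a_0,a_1$ at $t$, and $\eta$ sets $x=y=1$. A mixed word has a value at $(t,N)$, obtained by evaluating capital letters at $t$ and lower case letters at $N$.

Let $T$ be the complex $V\oplus V\oplus Ee\to Vv$, in degrees $1,0$, with differential
\[
(g,h,r)\longmapsto g\otimes s_0-h\otimes s_1+(a_0\otimes a_1-a_1\otimes a_0)(r)\,.
\]
At $(t,N)$, the last component is injective, and multiplication of forms identifies its cokernel with $K[x,y]_{t+N}$. So $T(t,N)$ is quasi-isomorphic to the map $(g,h)\mapsto gx^N-hy^N$. For $t=N$, this map is surjective, with kernel spanned by $(y^N,x^N)$.

Define a monoidal functor $\rho$ by $\rho(e)=E$ and
\[
\rho(v)=(V\oplus1\oplus1)\oplus T\oplus T\,,
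\]
where $V\oplus1\oplus1$ is a subcomplex in degree $0$, and the differential has additional components
\[
(g,h,r)\longmapsto(h,-\eta h,0)\qquad\text{and}\qquad(g,h,r)\longmapsto(g,0,-\eta g)
\]
from the first and second copies of $T$ to this subcomplex. Let $\rho(a_i)$ be $a_i\colon E\to V$, and let $\rho(s_0),\rho(s_1)$ be the inclusions of the two summands $1$. At $(N,N)$, the complex $\rho(v)$ has homology only in degree $0$. It is the quotient of $V(N)\oplus K\oplus K$ by $(x^N,-1,0)$ and $(y^N,0,-1)$, which is $v(N)$, compatibly with the $a_i$ and $s_i$. Thus $\rho\sigma(C)(N,N)$ is quasi-isomorphic to $C(N^2)$.

Filter $\rho\sigma(C)$ by the number of tensor factors that are taken from a copy of $T$. This is a functorial filtration by subcomplexes, since the $\rho(a_i)$ and $\rho(s_i)$ map into $V\oplus1\oplus1$. Let $C'$ be the truncation of the subcomplex in which this number is at most $\ell$. Since $T(N,N)$ has homology only in degree $1$, the quotient by this subcomplex has, at $(N,N)$, homology only in degrees greater than $\ell$. Therefore
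\begin{equation}
\label{eqn:short}
H_i\big(C'(N,N)\big)\cong H_i\big(C(N^2)\big)\qquad\text{ for }i<\ell\,.
\end{equation}
Each word in $C'$ has at most $\ell$ lower case letters, and at most $m$ capital letters.

Let $C'_t$ be the complex in $\cW$ obtained by evaluating the capital letters at $t$. For a word in $j\le m$ capital letters, the sum of its values over $t\ge3$ is a graded module over $A'=\ZZ[\xi_0,\dots,\xi_m]$, where $\xi_h$ acts as the coefficient of $\lambda^h$ in
\[
(1+\lambda)^{m-j}\prod_{i=1}^j(x_i+\lambda y_i)\,.
\]
It is finitely generated, as these coefficients define a finite map $(\PP^1)^j\to\PP^m$. The maps induced by $a_0,a_1,\eta$ are $A'$-linear. Hence $\bigoplus_tC'_t$ is a graded $A'$-module.

\smallskip

\textbf{Step 3.} We select the component $t=N$. On $\PP^1$, consider the complex
\[
\cT=\big(\cO\oplus\cO\oplus\cO(-\ell)\otimes e\to\cO\otimes v\big)\qquad\text{in degrees }1,0\,,
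\]
with differential $(s_0,\,-s_1,\,x^\ell a_1-y^\ell a_0)$. At $N$, the last component is injective with cokernel $\cO(\ell N)$, and the first two components induce the surjection $(x^{\ell N},-y^{\ell N})\colon\cO^2\to\cO(\ell N)$. So $\cT(N)$ has homology only in degree $1$, equal to $\cO(-\ell N)$.

Let $\cE_\bullet$ be the part of $C'_t\otimes\cK$ in degrees at least $\ell+1$, shifted to begin in degree $0$. Its value at $N$ is a left resolution of the bundle $\cE$ that Lemma~\ref{lem:bundle} associates to $C'(t,N)$. Define $\Phi(C)_t$ to be the truncation of the complex of global sections on $Y$ of
\[
\pi^*\cE_\bullet\otimes(\cT\boxtimes\dots\boxtimes\cT)\otimes\cO_Y(\ell t)\,,
\]
where words are multiplied by concatenation. These words have length at most $\ell+\ell$, so $\Phi(C)_t$ is a word complex.

For $t\ge3$, all line bundles that occur have nonnegative degree on each factor of $Y$, and hence have no higher cohomology. It follows that
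\[
H_i\big(\Phi(C)_t(N)\big)\cong H^{\ell-i}\big(Y,\ \pi^*\cE\otimes\cO_Y(\ell(t-N))\big)\qquad\text{ for }i<\ell\,.
\]
Lemma~\ref{lem:bundle} and~\eqref{eqn:short} give~(2).

Let $A$ be a standard graded polynomial ring mapping onto the Segre product of $A'$ and $\bigoplus_tH^0(Y,\cO_Y(\ell t))$. It acts on $\Phi(C)$, and the modules that occur are Segre products of finitely generated modules, hence are finitely generated. Each step builds the terms of the new complex as direct sums of additive functors of the terms of the old one, which gives~(1).
\end{proof}

Iterating $\Phi$ directly gives complexes of exponential rank. We next reduce the rank to a polynomial.

\begin{proposition}
\label{prop:small}
There exist an integer $c\ge3$ and a polynomial time algorithm that, given a word complex $C$ and $n\ge2$ in unary, returns a standard graded polynomial ring $S$ over $\ZZ$, an ideal $\fa$ generated by at least $\ell$ of its variables, and a graded complex $F_\ell\to\cdots\to F_0$ of free $S$-modules, such that:
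\begin{enumerate}
\item the degrees of the generators of the $F_i$ are nonnegative, and are bounded in terms of $\ell$ alone;
\item $H_0(F)$ is annihilated by a power of $\fa$;
\item the middle homology of $F$ is that of $C(c^{2^n})$, with all variables acting as zero.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We express $\Phi$ as a tensor product. Let $\Lambda$ be the endomorphism ring of the direct sum of all words of length at most $2\ell$, so that sums of such words are projective right $\Lambda$-modules. Let $\Delta$ be the ring whose right modules are the complexes of abelian groups in degrees $0,\dots,\ell$, with idempotents $\varepsilon_j$ picking out the terms. The ring $\Gamma=\Delta\otimes\Lambda$ has finite rank over $\ZZ$. Word complexes are right $\Gamma$-modules, and $\Gamma$ is itself a word complex. It is a direct sum of contractible complexes and a complex concentrated in degree $0$, so its values have no middle homology.

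Choose $c\ge3$ such that $\Phi(\Gamma)_{\ge c}$ is generated over $A$ in degree $c$. From now on, discard the components of $\Phi$ with $t<c$. Set $B=\Phi(\Gamma)$ and $X=\Gamma(c)$. By functoriality, $\Gamma$ acts on these from the left. We regard $B$ as a $(\Gamma,\Gamma\otimes A)$-bimodule, and $X$ as a complex of left $\Gamma$-modules.

By Proposition~\ref{prop:square}(1), the left module $B$ is a direct sum of modules $\Delta\varepsilon_j\otimes G(\Lambda)$. For a word complex $C$,
\[
\Tor^\Gamma_i\big(C,\ \Delta\varepsilon_j\otimes G(\Lambda)\big)=\Tor^\Lambda_i\big(C_j,\ G(\Lambda)\big)
\]
is $G(C_j)$ for $i=0$ and is zero otherwise, as $C_j$ is projective. Hence the natural map $C\otimes_\Gamma B\to\Phi(C)$ is an isomorphism, and the higher $\Tor$ modules vanish. The same argument applies to $C\otimes_\Gamma X=C(c)$.

Shift the grading so that $B$ is generated in degree $0$. Fix a graded resolution $P$ of $B$ by finitely generated free bimodules
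\[
P_i=\Gamma\otimes W_i\otimes\Gamma\otimes A\,,
\]
where $W_i$ is a graded free abelian group, and $W_0$ lies in degree $0$. The algorithm uses only $X$ and $P_0,\dots,P_\ell$; these are finite data that do not depend on the input.

Take copies $P^{(1)},\dots,P^{(n)}$ of $P$ over copies $A_1,\dots,A_n$ of $A$, and set
\[
L=C\otimes_\Gamma P^{(1)}\otimes_\Gamma\dots\otimes_\Gamma P^{(n)}\otimes_\Gamma X\,,
\]
where $C$ is regarded as a $\Gamma$-module in homological degree $0$. By induction on $j$, the complex $C\otimes_\Gamma P^{(1)}\otimes_\Gamma\dots\otimes_\Gamma P^{(j)}$ is a resolution of the $\Gamma$-module $\Phi^j(C)$, with $\Phi$ applied to each graded component. Hence $L$ is quasi-isomorphic to $\Phi^n(C)(c)$. By Proposition~\ref{prop:square}(2), its middle homology is that of $C(c^{2^n})$, and lies in a single multidegree.

\smallskip

\textbf{Step 2.} Set $A^*=A_1\otimes\dots\otimes A_n$. The complex $L$ is the direct sum of the modules
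\begin{equation}
\label{eqn:term}
C\otimes(W_{i_1}\otimes\Gamma)\otimes\dots\otimes(W_{i_{n-1}}\otimes\Gamma)\otimes W_{i_n}\otimes X_i\otimes A^*,
\end{equation}
placed in degree $i_1+\dots+i_n+i$. For $1\le j\le n-1$, call the factor $W_{i_j}\otimes\Gamma$ the $j$-th \emph{site}, and say that it is \emph{idle} if $i_j=i_{j+1}=0$. The differential of $P^{(j)}$ affects no sites other than $j-1$ and $j$. So each component of the differential of $L$ is the identity on the sites that are idle in its source, and these sites remain idle in its target. In degrees at most $\ell$, there are $O(n^\ell)$ modules~\eqref{eqn:term}, and each has at most $2\ell$ sites that are not idle.

Let $Q_j$ be a copy of $W_0\otimes\Gamma$, and set $Z=Q_1\oplus\dots\oplus Q_{n-1}$. Treat a basis of $Z$ as a set of new variables, and write $\ZZ[Z]$ for the polynomial ring. Set $S=A^*\otimes\ZZ[Z]$ and $\fa=ZS$; note that $\rank Z\ge\rank\Gamma\ge\ell$.

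Enlarge $L$ to a complex $\widetilde{L}$ of $S$-modules as follows. Replace an idle site $Q_j$ by the ring
\[
\ZZ[Q_j]/(Q_j)^2=\ZZ\oplus Q_j\,.
\]
If site $j$ is not idle, place it in $Z$-degree $1$, and let $Q_j$ act on it as zero. The differential is the identity on idle sites, and is as before on the others; when a site becomes idle, we compose with the inclusion $Q_j\subset\ZZ\oplus Q_j$. This differential is $S$-linear.

As a complex of $A^*$-modules, $\widetilde{L}=\bigoplus_JL_J$, where $J$ is the set of sites at which one takes the summand $\ZZ$. Here $L_\varnothing=L$, and each $L_J$ is indeed a complex, since tensoring it with the $Q_j$ for $j\in J$ gives a subcomplex of $L$.

Suppose $J\neq\varnothing$. For each $j\in J$ one has $i_j=i_{j+1}=0$ in $L_J$, so no part of the differential connects the two sides of site $j$. Thus $L_J$ is the tensor product over $\ZZ$ of polynomial rings, complexes of the form
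\[
C''\otimes_\Gamma P\otimes_\Gamma\dots\otimes_\Gamma P
\]
with $C''$ equal to $C$ or $W_0\otimes\Gamma$, and one complex of the form
\[
(W_0\otimes\Gamma)\otimes_\Gamma P\otimes_\Gamma\dots\otimes_\Gamma P\otimes_\Gamma X\,;
\]
the number of factors $P$ may be zero. By Step~1, complexes of the first kind have homology only in degree $0$. The last complex has the middle homology of a value of $W_0\otimes\Gamma$, which is zero. By the K\"unneth formula, $L_J$ has no middle homology.

Therefore $\widetilde{L}$ has the same middle homology as $L$. This homology lies in a single degree, so all variables act on it as zero. Moreover, $\fa^n\widetilde{L}=0$.

\smallskip

\textbf{Step 3.} Let $M$ be a term of the truncation of $\widetilde{L}$, and write $M_d$ for its component of $Z$-degree $d$. It has the functorial $S$-free resolution
\[
\ZZ[Z]\otimes\textstyle\bigwedge^\bullet Z\otimes M\,,
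\]
the Koszul complex on the differences between the actions of the variables in $Z$ on the outer factors. The summands $\ZZ[Z]\otimes\bigwedge^jZ\otimes M_d$ with $j+d\le4\ell$ form a subcomplex. Filter the quotient by $j+d$. The homology of the factors is given by the modules $K[Z]\otimes\Tor_j^{K[Z]}(M,K)_{h}$ with $h>4\ell$.

Now $M$ is a direct sum of modules $A^*\otimes\ZZ[Z]/\mathfrak{b}$, each generated in $Z$-degree at most $2\ell$, where $\mathfrak{b}$ is generated by monomials of degree at most two. By the Taylor resolution, $\Tor_j^{K[Z]}(M,K)$ vanishes in $Z$-degrees greater than $2\ell+2j$. So the quotient has no homology in degrees at most $\ell$.

Replace each term of the truncation of $\widetilde{L}$ by this subcomplex, take the total complex, and let $F$ be its truncation. Then $H_i(F)\cong H_i(\widetilde{L})$ for $i<\ell$, which gives (2) and~(3).

A basis element of $F$ is specified by at most $\ell$ nonzero indices in~\eqref{eqn:term}, basis elements of $C$, $W_{i_n}$ and $X_i$, basis elements at a bounded number of sites, and a bounded number of exterior factors. Hence its degree is bounded, and there are polynomially many such elements. The differential of each is read off directly from $C$ and the fixed data.
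\end{proof}

\section{The rings}
\label{sec:rings}

We pass from complexes to domains by means of generic Bourbaki ideals~\cite{SUV}. The use of such ideals to construct normal domains with prescribed local cohomology goes back to Evans and Griffith~\cite{EG}. What we need in addition is a presentation that can be computed in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Set $\ell=k+2$. Regard $\varphi$ as a word complex in degrees $1,0$, and let $S$, $\fa$, and $(F,\partial)$ be given by Proposition~\ref{prop:small}. After adding a trivial complex $S^3\to S^3$ in degrees $k+1,k$, we may assume that
\[
r=\sum_{i=0}^k(-1)^{k-i}\rank F_i\ \ge\ 3\,.
\]

\textbf{Step 1.} Fix a field $K$, and extend scalars to it. Then $H_i(F)=0$ for $2\le i\le k+1$, and $H_1(F)\cong H$. Let $M$ be the image of $\partial_{k+1}$. On $U=\Spec S\smallsetminus V(\fa)$, the sequence
\[
0\to M\to F_k\to\cdots\to F_0\to0
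\]
is exact. So $M$ is locally free of rank $r$ on $U$, and taking determinants gives a trivialization of $\bigwedge^rM$ on $U$. Since $\fa$ has height at least two, this extends to a homogeneous map $\delta\colon\bigwedge^rM\to S$.

Let $d$ be the largest degree of a generator of $F_{k+1}$, and let $\mu_1,\dots,\mu_b$ be the monomial basis of the degree $d$ component of $F_{k+1}$. There are polynomially many $\mu_i$, and they generate $F_{k+1}$ on $U$. Adjoin variables $u_{ij}$, for $i\le b$ and $j\le r-1$, and set
\[
S'=S[u]\,,\qquad M'=M\otimes_SS'\,,\qquad g_j=\sum_iu_{ij}\,\partial(\mu_i)\in M'\,.
\]
Let $I$ be the image of the map $M'\to S'$ taking $g$ to $\delta(g_1\wedge\dots\wedge g_{r-1}\wedge g)$, and set $R_K=S'/I$. The ideal $I$ is homogeneous, and its generators have degree $r-1\ge2$ in the $u_{ij}$.

Locally over $U$, after a linear change of the $u_{ij}$, the $g_j$ are the columns of an $r\times(r-1)$ matrix of variables, and $I$ is its ideal of maximal minors. Such determinantal rings are normal Cohen-Macaulay domains of codimension two~\cite{BV}. Thus $V=\Spec R_K\smallsetminus V(\fa)$ is a locally trivial fibration over $U$, and is irreducible, normal, and Cohen-Macaulay. By the Hilbert-Burch theorem, the complex
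\begin{equation}
\label{eqn:bourbaki}
0\to(S')^{r-1}\to M'\to I\to0
\end{equation}
is exact over $U$. It is then exact everywhere. Indeed, the first map is injective, and its cokernel has no $\fa$-torsion because $H^0_\fa(M')=0=H^1_\fa(S')$.

\smallskip

\textbf{Step 2.} We compute local cohomology, using that $\fa$ has height at least $k+2$. The kernel of $\partial_1$ is a second syzygy, so its $H^0_\fa$ and $H^1_\fa$ vanish. The image $M_1$ of $\partial_2$ is a submodule of this kernel, with quotient the $\fa$-torsion module $H$. Hence $H^0_\fa(M_1)=0$ and $H^1_\fa(M_1)\cong H$.

Since $M$ is a $(k-1)$-st syzygy of $M_1$, it follows that $H^j_\fa(M)=0$ for $j<k$, and $H^k_\fa(M)\cong H$. By~\eqref{eqn:bourbaki}, one has $H^{j-1}_\fa(R_K)\cong H^j_\fa(I)\cong H^j_\fa(M')$ for $j\le k$. Thus
\begin{equation}
\label{eqn:local}
H^j_\fa(R_K)=0\ \text{ for }j<k-1\,,\qquad H^{k-1}_\fa(R_K)\cong H\otimes_KK[u]\,.
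\end{equation}

In particular, $R_K$ embeds in $H^0(V,\cO_V)$, and so is a domain. The ideal $\fa R_K$ has height at least $k$, and $R_K$ is normal and Cohen-Macaulay away from it. Assertions (1) and (2) now follow from~\eqref{eqn:local}.

If $k=2$, there is an exact sequence
\[
0\to R_K\to H^0(V,\cO_V)\to H\otimes_KK[u]\to0\,.
\]
The ring in the middle is normal, and is finite and birational over $R_K$, so it equals $\bar{R_K}$. The variables of $S$ annihilate the quotient, and are nonzero in $R_K$ since $V$ maps onto $U$. Listing one of them first gives~(3).

\smallskip

\textbf{Step 3.} It remains to find a presentation over $\ZZ$. Let $\mathbf{1}$ be the point at which all variables of $S$ equal $1$. It lies in $U$ for every field, so the complex of abelian groups $F(\mathbf{1})$ is split exact in degrees at most $k$. Using Hermite normal forms~\cite{KB}, compute in polynomial time decompositions
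\[
F_i(\mathbf{1})=G_i\oplus G'_i\qquad\text{ for }0\le i\le k\,,
\]
with bases, such that $G'_i$ is the group of cycles and $\partial_i(\mathbf{1})\colon G_i\to G'_{i-1}$ is the identity matrix. The rank of $G'_k$ is $r$.

Use these bases for $F$. Let $\beta_i\in S$ be the determinant of the block of $\partial_i$ that corresponds to $G_i\to G'_{i-1}$, so that $\beta_i(\mathbf{1})=1$. For $h_1,\dots,h_r\in M'$, let $\gamma(h_1,\dots,h_r)$ be the determinant of their components along $G'_k$. Cayley's formula for the determinant of a complex \cite[Appendix~A]{GKZ} gives, over every field,
\[
\delta(h_1\wedge\dots\wedge h_r)=\pm\,\gamma(h_1,\dots,h_r)\prod_{i=1}^k\beta_i^{\,(-1)^{k+1-i}}\,.
\]
Take $h_j=g_j$ for $j<r$, and let $h_r$ run over the columns of $\partial_{k+1}$. The resulting rational functions are polynomials over $\QQ$, of polynomially bounded degree. They have integer coefficients by Gauss's lemma, since the $\beta_i$ are primitive, and they generate $I$ over every field. Let $R$ be the quotient of $S[u]$, over $\ZZ$, by these polynomials.

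Berkowitz's algorithm~\cite{Berkowitz} provides division-free straight-line programs for the determinants. The one remaining division is by a polynomial with value $1$ at $\mathbf{1}$. Following Strassen~\cite{Strassen}, remove it by expanding in power series about the point $(\mathbf{1},\,u=0)$, up to the degree bound. This yields, in polynomial time, a straight-line program over $\ZZ$ for the defining polynomials of $R$, using only addition, subtraction, and multiplication. Adjoin a variable for each instruction, together with the equation of degree at most two that defines it, and set the output variables equal to zero. The result is a presentation of $R$ of the required form.
\end{proof}

\section{Reduction modulo primes}

To use the Frobenius method for a ring of characteristic zero, one would reduce modulo a prime for which normalization commutes with reduction. All but finitely many primes have this property. The following example shows that the smallest one may have exponentially many digits.

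\begin{example}
Set $\alpha=a_0\otimes a_1$ and $\beta=a_1\otimes a_0$, which are morphisms $ee\to vv$. Let $\varphi\colon ee\oplus ee\oplus v\oplus v\to vv\oplus vv$ have the matrix
\[
\begin{pmatrix}
\beta-\alpha&0&s_0\otimes1&1\otimes s_0\\
-\alpha&\beta-\alpha&0&1\otimes s_0
\end{pmatrix}.
\]
The group $vv(N)$ has as basis the lattice points of the square $[0,N]^2$, and $\varphi(N)$ is a direct sum of blocks, one for each antidiagonal.

For $0\le j\le N$, denote the two copies of the point $(i,j-i)$ by $X_i$ and $Y_i$. The columns of the corresponding block are
\[
X_{i+1}-X_i-Y_i\quad\text{and}\quad Y_{i+1}-Y_i\quad\text{ for }0\le i<j\,,\qquad X_0\,,\qquad X_j+Y_j\,.
\]
This block is square, with cokernel $\ZZ/(j+1)$. For $j>N$, only columns of the first two kinds occur, and these are linearly independent over every field. Hence $\varphi(N)\otimes K$ is injective if and only if $(N+1)!$ is nonzero in $K$.

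Apply Theorem~\ref{thm:realize} with $k=2$. For each $n\ge2$, we obtain a $\ZZ$-algebra $R$, presented by polynomials of degree at most two and of total size $n^{O(1)}$, such that $R\otimes K$ is a domain for every field $K$, and
\[
R\otimes K\text{ is normal}\quad\Longleftrightarrow\quad\operatorname{char}K=0\ \text{ or }\ \operatorname{char}K>c^{2^n}+1\,.
\]
In particular, $R\otimes\QQ$ is normal, whereas $R/pR$ is a domain that fails to be normal for every prime $p\le2^{2^n}$.
\end{example}

\end{document}
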